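\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\begin{document}

\title[Graph manifolds of any dimension]{Non-positively curved graph manifolds of any dimension are virtually fibered over a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generalized graph manifold of dimension $n\ge3$ with a metric of non-positive sectional curvature is finitely covered by a surface bundle over the $(n-2)$-torus. Such a metric exists if and only if the fundamental group virtually embeds in a right-angled Artin group.

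For every $k$ we also determine which generalized graph manifolds virtually fiber over the $k$-torus, and we extend the fibering theorem to blocks with hyperbolic bases of higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
When does a compact manifold with a metric of non-positive sectional curvature (an NPC-metric; the boundary, if any, is required to be totally geodesic) have a finite cover that fibers over the circle? In dimension three this is well understood. Svetlov \cite{Sv1} proved that closed graph manifolds with an NPC-metric have such a cover. Liu \cite{Liu} went further: a graph 3-manifold has an NPC-metric exactly when its group virtually embeds in a right-angled Artin group (see also \cite{PW1}). Hyperbolic and mixed 3-manifolds were treated in \cite{Ag2,Wi1,PW2}, and the groups of the remaining graph 3-manifolds have recently been shown to be linear \cite{Wi2,WY}.

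Graph manifolds exist in every dimension $n\ge3$. Let $\M_n$ be the class of compact connected manifolds obtained from finitely many \emph{blocks} $S_v\times T^{n-2}$ by gluing some pairs of boundary tori by affine maps. Here $S_v$ is a compact oriented surface with non-empty boundary and negative Euler characteristic. NPC-metrics on these \emph{generalized graph manifolds} were studied by Buyalo and Kobel'ski\u{\i} \cite{BK} and by Svetlov \cite{Sv2}. We know of no general fibering theorem for them when $n\ge4$.

\begin{main}\label{A}
If $M\in\M_n$ admits an NPC-metric, then some finite cover of $M$ is a surface bundle over $T^{n-2}$. In particular, $M$ is virtually fibered over the circle.
\end{main}

For $n=3$ and closed $M$ this is the theorem of \cite{Sv1}. The dimension of the base is the largest possible, because a bundle over a torus with fibers of dimension at most one has solvable fundamental group.

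With each $M\in\M_n$ one associates a linear system, the compatibility equation (CE). Its unknowns are quadratic forms $g_w$ on the boundary tori of the blocks, and these induce forms $g_v$ on the fibers (see 0.3). Integral solutions are defined in 0.4.

\begin{main}\label{B}
Let $M\in\M_n$ and $1\le k\le n-2$. Then $M$ is virtually fibered over $T^k$ if and only if \textup{(CE)} has an integral solution in which every $g_v$ has rank at least $k$.
\end{main}

For $n=3$ the criterion of \cite[Proposition 2.1]{Sv1} involves no integrality. Already for $n=4$ this condition cannot be dropped (Example \ref{ex}).

\begin{main}\label{C}
For $M\in\M_n$ the following are equivalent:
\begin{enumerate}
\item $M$ admits an NPC-metric;
\item a finite index subgroup of $\pi_1M$ embeds in a finitely generated right-angled Artin group;
\item $\pi_1M$ is virtually RFRS in the sense of \cite{Ag1};
\item in some finite cover $\widetilde M$, the first homology of every boundary torus of every block injects into $H_1(\widetilde M;\Q)$.
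\end{enumerate}
\end{main}

This is Liu's theorem in all dimensions. It implies that $\pi_1M$ is linear over $\Z$ whenever $M$ has an NPC-metric.

Frigerio, Lafont and Sisto \cite{FLS} allow more general blocks $N_v\times T^{k_v}$, where $N_v$ is a non-compact finite volume hyperbolic manifold with toric cusps, truncated along the cusps.

\begin{main}\label{D}
Let $M$ be a compact connected manifold glued by affine maps from blocks $N_v\times T^{k_v}$, and let $k=\min k_v\ge1$. Suppose that every $\pi_1N_v$ is virtually compact special, as is always the case if $\dim N_v\le3$ \cite[Theorem 17.14]{Wi1}. If $M$ admits an NPC-metric, then it is virtually fibered over $T^k$.
\end{main}

In dimension four, a block with $k_v=0$ has positive Euler characteristic, and the other blocks have Euler characteristic zero. So a non-positively curved 4-manifold glued from arbitrary blocks $N_v\times T^{k_v}$ is virtually fibered over the circle if and only if $\chi(M)=0$. We do not prove Theorems \ref{B} and \ref{C} for this wider class, and we do not know whether the assumption on $\pi_1N_v$ can be removed.

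\begin{remark}
For $n\ge4$ the fibers of adjacent blocks share a subgroup of positive rank. These subgroups are carried from block to block, so the gluing tori cannot be handled one at a time as in \cite{Sv1}. Our main tool is an extension theorem for partial isometries of lattices (Proposition \ref{ext}), analogous to Hrushovski's theorem for graphs \cite{Hr}. The role of condition (4) in dimension three was recognized in \cite{Liu}. Homomorphisms to groups $\Q^N\rtimes(\text{finite})$ are used for a similar purpose by Merladet Urig\"uen and Minasyan \cite{MM}.
\end{remark}

\subsection{The graph of $M$}
Let $\{M_v\}_{v\in V}$ be the blocks of $M\in\M_n$, and let $\{T_w\}_{w\in\partial v}$ be the boundary tori of $M_v$. If $T_w$ is not in $\partial M$, it is glued to a torus $T_{-w}$. The blocks and the glued pairs are the vertices and edges of a graph, over which $G=\pi_1M$ splits. The vertex groups are $G_v=\pi_1S_v\times F_v$, where $F_v=\Z^{n-2}$ is the group of the fiber. The groups of the tori are
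\[
L_w=F_v\oplus\Z z_w ,
\]
where $z_w$ is the oriented boundary circle of $S_v$. We identify $L_w$ with $L_{-w}$. In $H_1(M_v;\Q)$, the only relations between the $L_w$ are the identification of their subgroups $F_v$ and $\sum_{w\in\partial v}z_w=0$.

A finite cover of $M$ is again in $\M_n$, since principal torus bundles over surfaces with boundary are trivial. The rational homology of a torus that covers $T_w$ is always identified with $L_w\otimes\Q$ by the projection.

\subsection{The compatibility equation}
The unknowns are symmetric bilinear forms $g_w=g_{-w}$ on the spaces $L_w\otimes\R$. For each $v\in V$ we require that
\[
\begin{gathered}
g_w|_{F_v}=g_v\ \text{ is independent of }w\in\partial v,\\
\sum_{w\in\partial v}g_w(z_w,f)=0\quad\text{for all }f\in F_v .
\end{gathered}\tag{CE}
\]
These conditions come from \cite{Le,BK}; see \cite{Sv2}. A solution is \emph{positive} or \emph{non-negative} if all the $g_w$ are positive definite or semidefinite, respectively. For $n=3$ the unknowns $a_v$ and $\gamma_e$ of \cite{Sv1} are the lengths of the fibers and, up to sign, the cosines of the angles between them.

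\subsection{Integral solutions}
Let $g$ be a non-negative rational solution. Put $\bar L_w=(L_w\otimes\Q)/\ker g_w$ and $\bar F_v=(F_v\otimes\Q)/\ker g_v$. Then $\bar F_v\subset\bar L_w$ for $w\in\partial v$. We call $g$ \emph{integral} if there are lattices of full rank $\Lambda_w=\Lambda_{-w}\subset\bar L_w$ such that
\[
\Lambda_v=\Lambda_w\cap\bar F_v\quad\text{is independent of }w\in\partial v .
\]
A positive rational solution is integral, with $\Lambda_w=L_w$. For $n=3$, a solution with rational $a_v>0$ and rational $|\gamma_e|\le1$ is integral too: let $\Lambda_w$ be spanned by the fiber vectors of unit length.

A \emph{Euclidean lattice} is a finitely generated free abelian group with a positive definite rational form. A sublattice is \emph{primitive} if it is a direct summand.

\section{Proof of theorem A}

We start from a known fact. We recall its proof because it is needed again in Section 5.

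\begin{lemma}[\cite{BK,Le}]\label{npc}
A manifold $M\in\M_n$ admits an NPC-metric if and only if \textup{(CE)} has a positive solution.
\end{lemma}

\begin{proof}
Suppose $M$ has an NPC-metric. We apply the flat torus theorem \cite[II.7.1]{BH} in the universal cover. The squared translation length is a positive definite form $g_w$ on $L_w$. The group $G_v$ centralizes $F_v$, so it preserves the splitting $\operatorname{Min}(F_v)=Y\times(F_v\otimes\R)$ and acts on the second factor by translations. This gives a homomorphism $\tau_v\colon G_v\to F_v\otimes\R$ that is the identity on $F_v$. For $x\in L_w$ and $f\in F_v$, the elements $x$ and $x+f$ act in the same way on $Y$. Comparing their translation lengths, we get
\begin{equation}\label{tau}
g_w(x,f)=g_v(\tau_vx,f).
\end{equation}
Since $\sum z_w=0$ in $H_1(M_v)$, (CE) follows.

Conversely, let $g$ be a positive solution. By (CE), the orthogonal projections $L_w\to F_v\otimes\R$ extend to a homomorphism $\tau_v$ on $G_v$. Represent it by a closed 1-form $\omega_v$ that is the sum of the standard form on the torus factor and a form on $S_v$, with constant coefficients near the boundary. Give $S_v$ an NPC-metric $ds^2$ with flat product collars in which $z_w$ has the $g_w$-length of $z_w-\tau_vz_w$; a hyperbolic metric flattened near the boundary will do. The metric $ds^2+g_v(\omega_v,\omega_v)$ on $M_v$ is locally a product, and it equals $dt^2+g_w$ near $T_w$. These metrics fit together.
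\end{proof}

\begin{remark}
The equation (CE) is linear over $\Q$, and positivity is an open condition. So a positive solution can be chosen rational, and hence integral.
\end{remark}

Given an integral solution, we shall make the fibers survive in the homology of a finite cover (Proposition \ref{surv}). A generic cohomology class then gives the fibration (Lemma \ref{fib}). The essential step is the following statement, proved in Section 2.

\begin{prop}\label{ext}
Let $\Lambda$ be a Euclidean lattice, and let $s_j\colon A_j\to B_j$ be finitely many isometries between primitive sublattices of $\Lambda$. Then there are an injective homomorphism $\iota\colon\Lambda\to\Z^N$ and permutations $\sigma_j$ of the coordinates of $\Z^N$ such that $\iota(s_ja)=\sigma_j\iota(a)$ for all $a\in A_j$.
\end{prop}

\begin{lemma}\label{glue}
Suppose we are given Euclidean lattices $\Delta_v$ and homomorphisms $h_v\colon G_v\to\Delta_v\otimes\Q$. Assume that whenever $w\in\partial v$ and $-w\in\partial v'$, the rule $h_v(x)\mapsto h_{v'}(x)$, $x\in L_w$, defines an isometry of $\Delta_v\cap\Q h_v(L_w)$ onto $\Delta_{v'}\cap\Q h_{v'}(L_{-w})$. Then $M$ has a finite cover $\widetilde M$ such that, in every block over $M_v$, all loops with $h_v\ne0$ are non-zero in $H_1(\widetilde M;\Q)$.
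\end{lemma}

\begin{proof}
Apply Proposition \ref{ext} to the orthogonal sum $\bigoplus\Delta_v$ and the given isometries, one for each glued pair $\pm w$. Let $\widehat G$ be the HNN extension of the free product of the $G_v$ in which a stable letter $t_w$ conjugates $L_w$ to $L_{-w}$. This group is the free product of $G$ and a free group, and the vertex groups of $G$ are conjugate in $\widehat G$ to the given copies of the $G_v$.

The maps $\iota h_v$, together with $t_w\mapsto\sigma_w$, define a homomorphism $\widehat G\to\Q^N\rtimes\mathfrak S_N$. On a conjugate of $G_v$ it equals $\iota h_v$ followed by a permutation of coordinates. The kernel of $G\to\mathfrak S_N$ maps to $\Q^N$, and it defines the required cover.
\end{proof}

\begin{prop}\label{surv}
Let $g$ be an integral solution of \textup{(CE)}. Then $M$ has a finite cover $\widetilde M$ such that, for every torus over $T_w$, the kernel of $L_w\otimes\Q\to H_1(\widetilde M;\Q)$ is contained in $\ker g_w$.
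\end{prop}

\begin{proof}
For $w\in\partial v$ and $x\in\bar L_w$, write $x=p(x)+q(x)$ with $p(x)\in\bar F_v$ and $q(x)\in Q_w$, the orthogonal complement of $\bar F_v$ in $\bar L_w$. By (CE), $\sum_{w\in\partial v}p(z_w)=0$. Fix $d\ge2$ such that $d\,p(\Lambda_w)\subset\Lambda_v$ for all $v$ and all $w\in\partial v$.

Cap off each boundary circle of $S_v$ by a disc with a cone point of order 4. The resulting orbifold is hyperbolic, so it is finitely covered by a closed surface of positive genus. Take a further $d$-fold cover and remove the preimages of the discs. We get a cover of $S_v$ in which each boundary circle has $d_v$ preimages, all of degree 4, where $d$ divides $d_v$. Let $M'_v$ be its product with the cover of $T^{n-2}$ given by $4F_v$. The boundary tori of $M_v'$ correspond to the subgroups $4L_w$. Take copies of the $M_v'$ of the same total degree over each block, glue them by lifts of the gluing maps, and choose a component. This is a finite cover $M'$ of $M$, to which we shall apply Lemma \ref{glue}.

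Index the boundary tori of $M'_v$ by pairs $(w,i)$, $1\le i\le d_v$. Let $E$ be the rational Euclidean space spanned by unit vectors $u_1,\dots,u_{d_v}$ with mutual inner products $-1/(d_v-1)$. The only linear relation between them is $\sum u_i=0$. Consider the orthogonal sum
\[
U=\bar F_v\oplus\bigoplus_{w\in\partial v}(Q_w\otimes E)
\]
and the isometric embeddings
\[
j_{w,i}\colon\bar L_w\to U,\qquad j_{w,i}(x)=p(x)+q(x)\otimes u_i .
\]
They agree on $\bar F_v$, and $\sum_{w,i}j_{w,i}(z_w)=d_v\sum_wp(z_w)=0$. Hence they extend to a homomorphism $h_v\colon\pi_1M'_v\to U$. Put $\Delta_v=\sum_{w,i}j_{w,i}(\Lambda_w)$. It suffices to check that
\begin{equation}\label{prim}
\Delta_v\cap j_{w,i}(\bar L_w)=j_{w,i}(\Lambda_w).
\end{equation}
Indeed, the two lattices compared in Lemma \ref{glue} are then both isometric copies of $\Lambda_w=\Lambda_{-w}$, and the kernel of $h_v$ on $L_w\otimes\Q$ is $\ker g_w$.

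Let $y=\sum j_{w,i}(x_{w,i})$, with $x_{w,i}\in\Lambda_w$, lie in $j_{w_0,i_0}(\bar L_{w_0})$. Then for each $w$ the vector $q(x_{w,i})$ does not depend on $i$, with the possible exception of the term $(w_0,i_0)$. Replace $x_{w_0,i_0}$ by $x_{w_0,i}$ for some $i\ne i_0$. This removes the exception and changes $y$ by an element of $j_{w_0,i_0}(\Lambda_{w_0})$. Now $x_{w,i}-x_{w,1}\in\Lambda_w\cap\bar F_v=\Lambda_v$ for all $w,i$, so
\[
y\equiv\sum_wd_v\,p(x_{w,1})\equiv0\pmod{\Lambda_v}.
\]
As $\Lambda_v\subset j_{w_0,i_0}(\Lambda_{w_0})$, this proves \eqref{prim}.
\end{proof}

\begin{lemma}\label{fib}
Let $\widetilde M$ be a finite cover of $M$. If the fiber of every block of $\widetilde M$ spans a subspace of dimension at least $k$ in $H_1(\widetilde M;\Q)$, then $\widetilde M$ fibers over $T^k$ with connected fibers.
\end{lemma}

\begin{proof}
A generic linear map $\phi\colon H_1(\widetilde M;\Q)\to\Q^k$ is onto on each of these finitely many subspaces. Choose coordinates so that $\phi$ maps the integral homology onto $\Z^k$.

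On each block, $\phi$ is represented by the sum of a constant form pulled back from the torus factor and a closed form pulled back from the base. We take the latter with constant coefficients in collars of the boundary. On the two sides of a gluing torus these forms are constant and cohomologous, so they fit together. Integration gives a map $\widetilde M\to T^k$ that is a submersion on every fiber torus, and therefore on $\widetilde M$ and on $\partial\widetilde M$. By Ehresmann's theorem it is a bundle projection. Its fibers are connected because it is onto on $\pi_1$.
\end{proof}

\begin{proof}[Proof of theorem A]
By Lemma \ref{npc} and the remark after it, (CE) has a positive integral solution. By Proposition \ref{surv}, in some finite cover every fiber spans a subspace of dimension $n-2$ in homology. Now apply Lemma \ref{fib}.
\end{proof}

\section{Proof of proposition \ref{ext}}

The coordinates of $\iota$ will be a finite list of vectors of the dual lattice, whose projections to $A_j$ and to $B_j$ must be equally distributed. We first find a measure of infinite support with this property. Then we cut off its tail and repair the error by adding mass. The repair uses induction on the dimension, for which we need a more general setting.

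\subsection{Systems}
We write $\pi_A$ for the orthogonal projection to a subspace $A$, and $A\ominus B$ for the orthogonal complement of $B$ in $A$. A \emph{system} consists of the following data.
\begin{enumerate}
\item Finitely many disjoint rational Euclidean spaces $U$, the \emph{sheets}, each with a coset $X_U$ of a lattice of full rank.
\item A finite set $\cP$ of subspaces of the sheets, the \emph{strata}. It contains each sheet and its zero subspace, and is closed under intersections within a sheet. For a stratum $A\subset U$ we put $X_A=\pi_AX_U$. By rationality this is a coset of a lattice in $A$.
\item A finite set $\cS$ of linear isometries $s\colon A\to A'$ between strata, with $sX_A=X_{A'}$. It contains the identities and is closed under composition, inversion and restriction to smaller strata. In particular, $s$ sends strata to strata.
\end{enumerate}
The \emph{dimension} $m$ of the system is the largest dimension of a sheet.

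A \emph{measure} is a summable real function $\mu$ on $X=\bigsqcup X_U$. For a stratum $A\subset U$, an isometry $s\colon A\to A'$ in $\cS$ and $\zeta\in X_A$, put
\[
\mu_A(\zeta)=\sum_{\xi\in X_U,\ \pi_A\xi=\zeta}\mu(\xi),\qquad
D\mu(s,\zeta)=\mu_{A'}(s\zeta)-\mu_A(\zeta).
\]
We call $D\mu$ the \emph{defect} of $\mu$, and we call $\mu$ \emph{balanced} if $D\mu=0$. Writing $\|\cdot\|$ for the $\ell^1$-norm, we have $\|D\mu\|\le2|\cS|\,\|\mu\|$.

\begin{prop}\label{sys}
Every system has the following properties.

\textup{(a)} For any finite $K\subset X$ there is a finitely supported balanced measure $\nu\ge0$ that is positive on $K$.

\textup{(b)} There is a constant $c\ge1$ such that the following holds. Let $\mu$ be finitely supported, let $r\ge1$, and suppose $D\mu(s,\zeta)=0$ whenever $|\zeta|>r$. Then there is a measure $\tau\ge0$, supported in $\{|\xi|\le cr\}$, such that $\mu+\tau$ is balanced and $\|\tau\|\le e^{c\sqrt r}\|D\mu\|$.
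\end{prop}

\begin{lemma}\label{inf}
For any finite $K\subset X$ there are a balanced measure $\mu^\infty\ge0$, positive on $K$, and a constant $a>0$ such that $\sum_{|\xi|>r}\mu^\infty(\xi)=O(e^{-ar^{2/3}})$.
\end{lemma}

\begin{proof}
For $m=0$ take a constant. Otherwise define $\beta$ on $\R^m$ by $\beta(x)=\exp(-(1-|x|^2)^{-2})$ for $|x|<1$ and $\beta(x)=0$ elsewhere. This function is radial and of Gevrey class $3/2$. So its Fourier transform $\hat\beta$ is real, radial, and $O(e^{-b|\xi|^{2/3}})$ for some $b>0$; also $\hat\beta(0)>0$. Put $\Psi_m(\xi)=\hat\beta(\varepsilon\xi)^2$, and let $\Psi_j$ be the function on $\R^j$ obtained by integrating out the last $m-j$ variables. Each $\Psi_j$ is radial, so it makes sense on any $j$-dimensional Euclidean space. Its Fourier transform is supported in the ball of radius $2\varepsilon$. Set
\[
\mu^\infty(\xi)=\operatorname{covol}(X_U)\,\Psi_{\dim U}(\xi),\qquad\xi\in X_U .
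\]
This measure has the required decay, and for small $\varepsilon$ it is positive on $K$.

Let $A\subset U$ be a stratum and $\zeta\in X_A$. The function $y\mapsto\Psi_{\dim U}(\zeta+y)$ on $(U\ominus A)\otimes\R$ has integral $\Psi_{\dim A}(\zeta)$, and its Fourier transform is supported in the ball of radius $2\varepsilon$. To compute $\mu^\infty_A(\zeta)$ we sum it over a coset of a lattice in $U\ominus A$. This lattice does not depend on $\zeta$ and has covolume $\operatorname{covol}(X_U)/\operatorname{covol}(X_A)$. For small $\varepsilon$, only the constant term survives in the Poisson summation formula. Thus
\[
\mu^\infty_A(\zeta)=\operatorname{covol}(X_A)\,\Psi_{\dim A}(\zeta),
\]
and this expression is invariant under $\cS$.
\end{proof}

\subsection{Links}
A \emph{pair} $(B,\eta)$ consists of a non-zero stratum $B\subset U$ and a point $\eta\in X_B$. Its \emph{slice} is the set $\{\xi\in X_U:\pi_B\xi=\eta\}$.

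Let $\cO$ be an $\cS$-orbit of pairs. Its \emph{link} is the following system, of dimension less than $m$. For each $(B,\eta)\in\cO$ there is one sheet, a copy of $U\ominus B$, whose coset is the slice translated by $-\eta$. The strata in this sheet are the spaces $A\ominus B$ with $B\subset A\in\cP$. Each $s\colon A\to A'$ in $\cS$ with $A\supset B$ induces an isometry from the stratum $A\ominus B$ of the sheet $(B,\eta)$ to the stratum $A'\ominus sB$ of the sheet $(sB,s\eta)$. These are the isometries of the link.

A measure $\mu$ induces a measure on the link, given on the sheet $(B,\eta)$ by $\mu^\cO(y)=\mu(\eta+y)$. On that sheet
\begin{equation}\label{link}
D\mu^\cO(s,y)=D\mu(s,\eta+y).
\end{equation}

Up to isomorphism, a system has only finitely many links. Indeed, a link has at most $|\cS|$ sheets, and its isometries are induced by the finite set $\cS$. The coset of the sheet $(B,\eta)$ depends only on $\eta$ modulo those translations of $X_U$ that lie in $B$, and these have finite index among the translations of $X_B$.

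\subsection{Moving the defect towards the origin}
Let $m\ge1$, and assume Proposition \ref{sys} in dimensions less than $m$. Let $c_0\ge1$ be a constant for which (b) holds in all links of our system. Choose $0\le\theta<1$ such that
\[
|\pi_Cu|\le\theta|u|\quad\text{for all }u\in B\ominus(B\cap C)
\]
whenever $B,C$ are strata in the same sheet. Put $\delta=\bigl((1-\theta)/4c_0\bigr)^2$, so that $\delta\le(1-\theta)/16$.

Let $t=(t_1,\dots,t_m)$. For a stratum $A$ and $\zeta\in X_A$, say that $(A,\zeta)$ is \emph{within $t$} if $|\pi_C\zeta|^2\le t_{\dim C}$ for every non-zero stratum $C\subset A$. This property is $\cS$-invariant. A measure $\mu$ is \emph{$t$-confined} if $(A,\zeta)$ is within $t$ whenever $D\mu(s,\zeta)\ne0$ for some $s$ with domain $A$. It has \emph{level $R$} if it is $t$-confined for $t_j=(1-\delta^j)R$.

\begin{lemma}\label{shrink}
There is a constant $c_1$ with the following property. If a finitely supported measure $\mu$ has level $R\ge\delta^{-m}$, then there is $\tau\ge0$, supported in $\{|\xi|\le2\sqrt R\}$, such that $\mu+\tau$ has level $(1-\delta^m)R$ and
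\[
\|\tau\|+\|D(\mu+\tau)\|\le e^{c_1R^{1/4}}\|D\mu\| .
\]
\end{lemma}

\begin{proof}
Since $(1-2\delta^j)R\le(1-\delta^j)(1-\delta^m)R$, it is enough to lower each $t_d$ in turn from $(1-\delta^d)R$ to $(1-2\delta^d)R$. So fix $d$, and suppose that $\mu$ is $t$-confined, where
\[
(1-2\delta^j)R\le t_j\le(1-\delta^j)R\quad\text{for all }j .
\]
Let $t'$ be $t$ with $t_d$ replaced by $(1-2\delta^d)R$. Call a pair $(B,\eta)$ \emph{high} if $\dim B=d$ and $|\eta|^2>t'_d$. Call an orbit $\cO$ of high pairs \emph{active} if $D\mu^\cO\ne0$. There are finitely many active orbits. By \eqref{link} and $\cS$-invariance, every pair in an active orbit is within $t$.

\emph{The correction.} Let $\cO$ be active. If $D\mu^\cO(s,y)\ne0$ on the sheet $(B,\eta)$, then $|\eta+y|^2\le R$, and so $|y|^2\le2\delta^dR$. Note that $1\le2\delta^dR\le R$. By (b) for the link, there is a measure $\tau_\cO\ge0$ such that $\mu^\cO+\tau_\cO$ is balanced, $\|\tau_\cO\|\le e^{c_0R^{1/4}}\|D\mu^\cO\|$, and on the support of $\tau_\cO$
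\begin{equation}\label{y}
|y|\le c_0\sqrt{2\delta^dR}\le\sqrt R .
\end{equation}
Transfer the part of $\tau_\cO$ on the sheet $(B,\eta)$ to the slice of $(B,\eta)$ by $y\mapsto\eta+y$, and call the result the \emph{piece} over $(B,\eta)$. Let $\tau$ be the sum of all pieces, over all active orbits. It is supported in $\{|\xi|\le2\sqrt R\}$. By \eqref{link}, $\sum_\cO\|D\mu^\cO\|\le|\cP|\,\|D\mu\|$, and therefore
\begin{equation}\label{cost}
\|\tau\|\le|\cP|\,e^{c_0R^{1/4}}\|D\mu\| .
\end{equation}

\emph{The main estimate.} Let $\eta+y$ be in the support of the piece over $(B,\eta)$. Let $C$ be a non-zero stratum of the same sheet that does not contain $B$. We claim that
\begin{equation}\label{key}
|\pi_C(\eta+y)|^2\le t'_{\dim C}.
\end{equation}
If $C\subset B$, then $\dim C<d$ and $\pi_C(\eta+y)=\pi_C\eta$, so the claim holds because $(B,\eta)$ is within $t$.

Otherwise $E=B\cap C$ has dimension $j<\min(d,\dim C)$. Put $u=\eta-\pi_E\eta$. We have $|\pi_E\eta|^2\le(1-\delta^j)R$, also when $j=0$. Hence
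\[
|u|^2\ge(\delta^j-2\delta^d)R\ge\tfrac12\delta^jR .
\]
By \eqref{y}, $|y|\le2c_0\sqrt\delta\,|u|=\frac{1-\theta}2|u|$, and thus $|\pi_C(u+y)|\le\frac{1+\theta}2|u|$. The sum $\pi_C(\eta+y)=\pi_E\eta+\pi_C(u+y)$ is orthogonal. Therefore
\[
|\pi_C(\eta+y)|^2\le|\eta|^2-\tfrac{1-\theta}2|u|^2
\le R-\tfrac{1-\theta}4\delta^jR\le(1-2\delta^{j+1})R\le t'_{\dim C}.
\]
This proves \eqref{key}.

\emph{The measure $\mu+\tau$ is $t'$-confined.} Let $s\colon A\to A'$, and suppose that $(A,\zeta)$ is not within $t'$. We must show that $D(\mu+\tau)(s,\zeta)=0$.

Suppose first that $(B,\pi_B\zeta)$ is high for some $B\subset A$, and let $\cO$ be the orbit of this pair. The piece over one high pair never meets the slice of a different high pair. This is clear if the two strata coincide, and follows from \eqref{key} if they differ. Hence $(\mu+\tau)^\cO=\mu^\cO+\tau_\cO$, where $\tau_\cO=0$ if $\cO$ is not active. This measure is balanced, and \eqref{link} gives the assertion.

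Suppose now that no such $B$ exists. Then $(A,\zeta)$ is not within $t$, so $D\mu(s,\zeta)=0$. No piece contributes to $\tau_A(\zeta)$. Indeed, if the piece over $(B,\eta)$ did, then either $B\subset A$ and $(B,\pi_B\zeta)=(B,\eta)$ is high, or $B\not\subset A$ and $(A,\zeta)$ is within $t'$ by \eqref{key}. For the same reason $\tau_{A'}(s\zeta)=0$. The assertion follows again.

Perform this step for $d=1,\dots,m$. The norm estimate follows from \eqref{cost}, the bound $\|D\tau\|\le2|\cS|\,\|\tau\|$ and $R\ge1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{sys}]
We use induction on $m$. Let $\mu$ and $r$ be as in (b). If $m\ge1$, then $\mu$ has level $2r^2$. Apply Lemma \ref{shrink} at the levels $R_i=2r^2(1-\delta^m)^i$, $i=0,1,\dots$, for as long as $R_i\ge\delta^{-m}$, and let $\tau$ be the sum of the measures added. Since $\sum R_i^{1/4}=O(\sqrt r)$, we get
\[
\|\tau\|+\|D(\mu+\tau)\|\le e^{O(\sqrt r)}\|D\mu\| .
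\]
The defect of $\mu+\tau$ is supported in the fixed finite set of those $(s,\zeta)$ with $|\zeta|^2\le\delta^{-m}$. If $m=0$, the set of all $(s,\zeta)$ is finite, and we take $\tau=0$.

Consider the defects of finitely supported measures that are supported in this fixed finite set. They form a finite-dimensional vector space. Choose a linear right inverse of $D$ on this space, with finitely supported values. All these values are supported in one finite set $K_0\subset X$. We have thus found $K_0$ and $c_2$, depending only on the system, with the following property.

\smallskip
$(*)$ \emph{For $\mu$ and $r$ as in \textup{(b)}, there are a measure $\tau\ge0$ supported in $\{|\xi|\le c_2r\}$ and a measure $\kappa$ supported in $K_0$ such that $\mu+\tau+\kappa$ is balanced and $\|\tau\|+\|\kappa\|\le e^{c_2\sqrt r}\|D\mu\|$.}
\smallskip

To prove (a), take $\mu^\infty$ from Lemma \ref{inf}, positive on $K\cup K_0$, and let $\mu$ be its restriction to $\{|\xi|\le r\}$. The defect of $\mu$ vanishes for $|\zeta|>r$, because projections do not increase length. Its norm is $O(e^{-ar^{2/3}})$, because $\mu^\infty$ is balanced. So in $(*)$ we have $\|\kappa\|\to0$ as $r\to\infty$. For large $r$, the measure $\nu=\mu+\tau+\kappa$ is non-negative and is positive on $K\cup K_0$.

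To prove (b), use (a) to fix a finitely supported balanced $\nu\ge0$ with $\nu\ge1$ on $K_0$. In the notation of $(*)$, the measure $\tau+\kappa+\|\kappa\|\nu$ has the required properties.
\end{proof}

\begin{proof}[Proof of proposition \ref{ext}]
A Euclidean lattice has only finitely many primitive sublattices of given rank and bounded covolume. Choose bounds $b_j$ for $j=\operatorname{rank}\Lambda,\dots,1$, in this order, and let $\cP$ consist of $0$ and all primitive sublattices of rank $j$ and covolume at most $b_j$. At each stage take $b_j$ so large that $\cP$ contains those of $\Lambda$, $A_i$, $B_i$ that have rank $j$, and also every intersection of rank $j$ of two members of higher rank. Then $\cP$ is finite and closed under intersections.

Let $\cS$ be the finite set of all isometries between members of $\cP$. It is closed under restriction, because isometries preserve covolume and primitivity. Take $U=\Lambda\otimes\Q$, and let $X_U=\Lambda^*$ be the dual lattice. A primitive sublattice $A$ satisfies $\pi_A\Lambda^*=A^*$, so the isometries in $\cS$ preserve the projected lattices. Passing to rational spans, we obtain a system.

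By Proposition \ref{sys}(a), there is a finitely supported balanced $\nu\ge0$ whose support spans $U$. On a fixed finite support, being balanced is a linear condition over $\Q$. So we may assume that the values of $\nu$ are integers. List the support as $\xi_1,\dots,\xi_N$, repeating each point $\xi$ exactly $\nu(\xi)$ times, and put $\iota(x)=(\langle x,\xi_i\rangle)_{i\le N}$. This map is injective. Since $\nu$ is balanced, there is a permutation $\sigma_j$ with $\pi_{B_j}\xi_{\sigma_j(i)}=s_j\pi_{A_j}\xi_i$ for all $i$. Hence $\langle s_ja,\xi_{\sigma_j(i)}\rangle=\langle a,\xi_i\rangle$ for $a\in A_j$.
\end{proof}

\section{Proof of theorem B}

The ``if'' part is given by Proposition \ref{surv} and Lemma \ref{fib}. For the converse we need two lemmas.

\begin{lemma}\label{av}
Let $\widetilde M$ be a finite regular cover of $M\in\M_n$. Then \textup{(CE)} has an integral solution $g$ such that $\ker g_w$ is the kernel of $L_w\otimes\Q\to H_1(\widetilde M;\Q)$, for any torus over $T_w$.
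\end{lemma}

\begin{proof}
Choose a rational inner product on $H_1(\widetilde M;\Q)$ that is invariant under the deck group. Let $g_w$ be its pull-back to $L_w\otimes\Q$ through a torus over $T_w$, and let $\Lambda_w\subset\bar L_w$ be the preimage of the lattice of integral classes. Neither depends on the choice of the torus.

Fix a block $\widetilde M_v$ over $M_v$. All its boundary tori induce the same map on $F_v\otimes\Q$, so $g_w|_{F_v}$ and $\Lambda_w\cap\bar F_v$ depend only on $v$. The preimage of $S_v\times\{\mathrm{pt}\}$ in $\widetilde M_v$ is a 2-chain. On a torus that covers $T_w$ with degree $l$, its boundary is $lz_w$. Taking the inner product of the whole boundary with $f\in F_v$, we get
\[
\deg(\widetilde M_v\to M_v)\sum_{w\in\partial v}g_w(z_w,f)=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{fg}
Let $M\in\M_n$, and let $\chi\colon G\to\Z$ be a non-zero homomorphism with finitely generated kernel $K$. Then $\chi(F_v)\ne0$ for all $v$.
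\end{lemma}

\begin{proof}
We first show that $K$ acts cocompactly on the Bass--Serre tree of $G$. We may assume that the tree is not a point. The action of $G$ is minimal, since all edge groups are proper subgroups of the vertex groups. If the normal subgroup $K$ fixed a vertex, it would fix the whole tree. Then $K$ would be abelian and $G$ solvable, which is false. So $K$ has a unique minimal invariant subtree, on which it acts cocompactly. This subtree is $G$-invariant, so it is the whole tree.

It follows that $\chi(G_v)\ne0$. Moreover, $K$ is the fundamental group of a finite graph of groups with finitely generated edge groups, so its vertex groups $K\cap G_v$ are finitely generated. If $\chi(F_v)=0$, then $K\cap G_v$ maps onto the kernel of a non-zero homomorphism from the non-abelian free group $\pi_1S_v$ to $\Z$. Such a kernel is not finitely generated.
\end{proof}

\begin{proof}[Proof of theorem B]
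Suppose that a finite cover $\widetilde M$ of $M$ fibers over $T^k$. We may assume that the cover is regular and that the fibers of the bundle are connected. The induced epimorphism $\phi\colon\pi_1\widetilde M\to\Z^k$ has finitely generated kernel, and so does its composition with any non-zero map $\Z^k\to\Z$. By Lemma \ref{fg}, applied to $\widetilde M$, the map $\phi$ has rank $k$ on the fiber of every block. Hence every $g_v$ in the solution given by Lemma \ref{av} has rank at least $k$.
\end{proof}

\begin{example}\label{ex}
We construct a closed $M\in\M_4$ that is not virtually fibered over the circle, although (CE) has a non-negative rational solution with all $g_v$ positive definite.

Take two blocks $M_v,M_{v'}$ with ten boundary tori each. Write $f\in F_v$ and $f'\in F_{v'}$ for the elements corresponding to $f=(x_1,x_2)\in\Z^2$. Let $z_e,z'_e$ be the boundary circles of the two bases on the $e$-th torus. We describe the gluing inside $L_e\otimes\Q=\Q^2\oplus\Q k_e$, where $F_v=\Z^2$ and $f'=\theta_ef+\lambda_e(f)k_e$. Let $J(x_1,x_2)=(-x_2,x_1)$ and $\Theta=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$. The data are as follows.
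\[
\begin{array}{c|c|c|c|c}
e&\theta_e&\lambda_e&z_e&z'_e\\ \hline
1&I&x_1&k_1-(3,4)&-k_1-(3,-4)'\\
2,\ 3&I&x_2,\ x_1+x_2&k_e&-k_e\\
4,\ 5&J&x_1,\ x_1+x_2&k_e&-k_e\\
6,\dots,10&\Theta&x_1+2x_2&k_e+(\frac35,\frac45)&(1,0)
\end{array}
\]
In every row $F_v\oplus\Z z_e=F_{v'}\oplus\Z z_e'$. For the last row, note that $(1,0)'=z_e$ and $(0,1)'=2z_e-(2,1)$. So these data define a manifold. Let $P_e$ be the projection to $\Q^2$ along $k_e$. Then $\sum P_ez_e=0$ and $\sum\theta_e^{-1}P_ez'_e=0$. Hence the forms $g_e=|P_e\cdot|^2$ solve (CE), and they are positive definite on the fibers.

Now let $g$ be any non-negative solution. For $f\in\ker\lambda_e$ we have $g_{v'}(f',f')=g_v(\theta_ef,\theta_ef)$. The cases $e=1,2,3$ show that $g_v=g_{v'}$ as forms on $\Z^2$. The cases $e=4,5$ then show that this form is $a|\cdot|^2$ for some $a\ge0$. Expanding $g_e(f',f')=a|f|^2$ gives
\[
2g_e(\theta_ef,k_e)=-\lambda_e(f)\,g_e(k_e,k_e).
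\]
So the equation at $v$ for $f_0=(1,2)$ reads $\sum_e\lambda_e(\theta_e^{-1}f_0)\,g_e(k_e,k_e)=0$. Its coefficients are $1,2,3,2,1,3,\dots,3$, so $k_e\in\ker g_e$ for all $e$. If $g$ were integral with $a>0$, the tori $e=1$ and $e=6$ would give a lattice in $\Q^2$ invariant under $\Theta$. This is impossible, since $\operatorname{tr}\Theta=6/5$. By Theorem \ref{B}, $M$ is not virtually fibered over the circle.
\end{example}

\section{Proof of theorem C}

The implication $(1)\Rightarrow(4)$ follows from Lemma \ref{npc} and Proposition \ref{surv}. Property (4) passes to further finite covers, so $(4)\Rightarrow(1)$ follows from Lemmas \ref{av} and \ref{npc}. The implication $(2)\Rightarrow(3)$ is due to Agol \cite{Ag1}.

Assume (3). Then $G$ has finite index subgroups $K_0\supset K_1\supset\cdots$ with trivial intersection such that $K_{i+1}$ contains the kernel of $K_i\to H_1(K_i;\Q)$. For each $w$, the kernels of the maps $(L_w\cap K_i)\otimes\Q\to H_1(K_i;\Q)$ form a decreasing sequence of subspaces of $L_w\otimes\Q$. Their intersection is zero, because every non-trivial element of $K_0$ lies in some $K_i\setminus K_{i+1}$. So all these kernels vanish for large $i$, and the normal core of $K_i$ gives (4).

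It remains to prove $(4)\Rightarrow(2)$. After passing to a finite cover, we assume that every $L_w$ injects into $H_1(M;\Q)$. We use the following two results. A hyperbolic group that can be built from trivial groups by repeated amalgamations and HNN extensions over quasiconvex subgroups is virtually compact special \cite[Theorem 13.3]{Wi1}. If $\Pi$ is a quasiconvex subgroup of a hyperbolic virtually compact special group $Q$, then some finite index subgroup $Q'\subset Q$ retracts onto $Q'\cap\Pi$ \cite[\S\S6--7]{HW}.

\begin{lemma}\label{retr}
For each $v$ there are a finite index subgroup $G'\subset G$ and a homomorphism $\rho\colon G'\to\pi_1S_v$ that agrees on $G'\cap G_v$ with the projection $G_v\to\pi_1S_v$.
\end{lemma}

\begin{proof}
The classes $z_w$, $w\in\partial v$, are non-zero in $H_1(M;\Q)$ modulo the span of $F_v$. So there is $\chi\colon G\to\Z$ that vanishes on $F_v$ and on none of these $z_w$. As in Lemma \ref{fib}, represent $\chi$ by a map $u\colon M\to S^1$ whose restriction to $M_v$ factors through $S_v$ and is linear on the boundary circles. Let $Y$ be obtained by attaching $S_v$ to $S^1$ along $u|_{\partial S_v}$. The projection on the interior of $M_v$, together with $u$ on the rest of $M$, defines a continuous map $M\to Y$.

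Give $S^1$ length one, and give $S_v$ a hyperbolic metric with geodesic boundary circles of lengths $|\chi(z_w)|$. The universal cover of $Y$ is a tree of convex subsets of the hyperbolic plane glued along lines, so it is CAT$(-1)$. Thus $Q=\pi_1Y$ is hyperbolic, and $\pi_1S_v$ is a quasiconvex subgroup. Since $Q$ is a graph of free groups with cyclic edge groups, it is virtually compact special. Compose $G\to Q$ with a retraction $Q'\to Q'\cap\pi_1S_v$, and let $G'$ be the preimage of $Q'$.
\end{proof}

A \emph{standard subgroup} of a right-angled Artin group is a subgroup generated by some of the standard generators. The next lemma rests on the familiar device of inserting, at each edge, a new letter that centralizes the edge group. Compare the combination theorem for linear groups in \cite{WY}.

\begin{lemma}\label{tree}
Let a group $H$ act without inversions on a tree, and let the oriented edges $e_1,\dots,e_l$, $l\ge1$, represent the orbits of geometric edges. Let $\phi\colon H\to A$ be a homomorphism to a finitely generated right-angled Artin group that is injective on edge stabilizers. Suppose there are standard subgroups $P_i\subset A$ such that
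\[
H_x\cap\phi^{-1}(P_i)=H_{e_i}\quad\text{for both endpoints $x$ of $e_i$}.
\]
Then $H$ embeds in the right-angled Artin group $A^+=\langle A,t_1,\dots,t_l\mid[t_i,P_i]=1\rangle$.
\end{lemma}

\begin{proof}
The kernel of $A^+\to A$ is free, with basis $at_ia^{-1}$, where $a\in A/P_i$ and $1\le i\le l$. Label the edge $he_i$ by $\phi(h)t_i\phi(h)^{-1}$, and the reversed edge by the inverse element. This is well defined, because $\phi(H_{e_i})\subset P_i$. Let $t(x,y)$ be the product of the labels along the geodesic from $x$ to $y$. Then
\[
t(x,y)t(y,z)=t(x,z),\qquad t(hx,hy)=\phi(h)t(x,y)\phi(h)^{-1}.
\]
Hence, for an endpoint $o$ of $e_1$, the map $\Phi(h)=t(o,ho)\phi(h)$ is a homomorphism.

Suppose two edges with the same origin have the same label. Then they are $he$ and $h'e$, where $e$ is some $e_i$ or its reverse and $\phi(h^{-1}h')\in P_i$. As $h^{-1}h'$ fixes the origin of $e$, it fixes $e$, and the two edges coincide. So the word read along a geodesic is reduced. If $\Phi(h)=1$, then $\phi(h)=1$ and $t(o,ho)=1$, whence $ho=o$. Therefore $h\in H_o\cap\phi^{-1}(P_1)=H_{e_1}$, and $h=1$.
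\end{proof}

\begin{proof}[End of the proof of theorem C]
If no tori are glued, $G$ is itself a right-angled Artin group. Otherwise, let $e$ be an edge of the Bass--Serre tree, with stabilizer $L_w$ and with endpoint stabilizers $G_v$ and $G_{v'}$. By M.~Hall's theorem \cite{Ha}, $z_w$ belongs to a free basis of a finite index subgroup $\Pi\subset\pi_1S_v$. Restrict the map $\rho$ of Lemma \ref{retr} to $\rho^{-1}(\Pi)$. An element of $G_v\cap\rho^{-1}(\Pi)$ maps into $\langle z_w\rangle$ if and only if it lies in $L_w$. Define $\rho'$ and $\Pi'$ in the same way at the other endpoint.

On a finite index subgroup of $G$ we obtain a homomorphism $\phi_e=(\rho,\rho')$ to the right-angled Artin group $\Pi\times\Pi'$. With the standard subgroup $\langle z_w\rangle\times\langle z_{-w}\rangle$, it satisfies the displayed condition of Lemma \ref{tree} at $e$.

Do this for one edge in each $G$-orbit, and let $H$ be a finite index normal subgroup of $G$ on which all these maps are defined. Composing with conjugations, we get such a map $\phi_e$ on $H$ for every edge $e$. Let $e_1,\dots,e_l$ represent the $H$-orbits. Let $\phi$ be the product of the maps $\phi_{e_i}$ and of the map to $H_1(M;\Z)/\text{torsion}$. The last factor makes $\phi$ injective on edge stabilizers. Let $P_i$ be the product of the chosen standard subgroup in the $i$-th factor with all the other factors. Lemma \ref{tree} now gives (2).
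\end{proof}

\section{Proof of theorem D}

Now $G_v=\pi_1N_v\times F_v$ with $F_v=\Z^{k_v}$, and $L_w=C_w\oplus F_v$, where $C_w$ is a cusp group of $N_v$. Lemmas \ref{glue} and \ref{fib} hold with the same proofs. So it suffices to replace the construction in Proposition \ref{surv}.

We use Wise's filling theorem \cite[Theorem 15.6]{Wi1}, in the spirit of \cite{PW2}. Let $\Pi$ be virtually compact special and hyperbolic relative to finitely many free abelian subgroups $C_w$. Then there is $m_0$ with the following property. For any subgroups $C'_w\subset m_0C_w$ with $C_w/C'_w$ finite or virtually cyclic, the quotient of $\Pi$ by the normal closure of the $C'_w$ is hyperbolic and virtually special, and each $C_w/C'_w$ embeds in it.

\begin{lemma}\label{cusp}
Let $N$ be one of the $N_v$, and let $\ell_w$ be positive definite rational forms on its cusp groups $C_w$. For every sufficiently divisible $m$ there is a finite cover $N'$ whose boundary tori correspond to the subgroups $mC_w$ and which has the following property. There are a lattice of full rank and a rational inner product in $H_1(N';\Q)$ such that, for every boundary torus, $(mC_w,\ell_w)$ maps isometrically onto a primitive sublattice.
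\end{lemma}

\begin{proof}
For each $w$ choose a finite set $\Xi_w$ of epimorphisms $C_w\to\Z$ that contains a basis of the dual group, such that $\ell_w$ is interior to the cone spanned by the squares $\xi^2$, $\xi\in\Xi_w$.

Given $\xi\in\Xi_w$, fill $C_w$ along $m_0\ker\xi$ and every other cusp group $C_{w'}$ along $m_0C_{w'}$. The quotient is virtually RFRS, so the infinite virtually cyclic image of $C_w$ survives in the rational homology of a finite index subgroup. Pulling back, we get a rational class $\chi_\xi$ on a finite cover of $N$. It vanishes on the boundary tori that do not lie over the cusp $w$. On the tori over $w$ it restricts to multiples $a_i\xi$, not all zero. We scale it so that the $a_i$ are integers with greatest common divisor one.

For $m$ divisible by $m_0$, the filling along all the $mC_w$ is residually finite. So $\pi_1N$ has a finite index normal subgroup that meets each $C_w$ in $mC_w$. If $m$ is sufficiently divisible, this remains true after intersecting with the normal cores of the finitely many subgroups on which the $\chi_\xi$ are defined. Let $N'$ be the resulting regular cover, and let $\Delta\subset H_1(N';\Q)$ be the lattice generated by its boundary tori.

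Fix a boundary torus $T$ over $w$. The deck group is transitive on such tori, so some integral combination of the deck translates of $\chi_\xi$ restricts to $\xi$ on $T$. After division by $m$, this combination is still integral on $\Delta$. Letting $\xi$ run through a basis, we see that $H_1(T;\Z)=mC_w$ embeds as a direct summand of $\Delta$. Extend $\Delta$ to a lattice of full rank in which it is a direct summand.

Let $q_\xi$ be the sum of the squares of the deck translates of $\chi_\xi$. It restricts to one and the same positive multiple of $\xi^2$ on all tori over $w$, and to zero on the other tori. Let $q_0$ be a deck invariant rational inner product, and let $\ell^0_w$ be its restriction to the tori over $w$. For small rational $\varepsilon>0$, each $\ell_w-\varepsilon\ell_w^0$ is a non-negative rational combination of the $\xi^2$, $\xi\in\Xi_w$. Hence $\varepsilon q_0$ plus a non-negative rational combination of the $q_\xi$ is the required inner product.
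\end{proof}

\begin{proof}[Proof of theorem D]
The first half of the proof of Lemma \ref{npc} gives positive definite forms $g_w=g_{-w}$ and homomorphisms $\tau_v$ satisfying \eqref{tau}. The existence of $\tau_v$ means that for each $f\in F_v$ the functionals $g_w(\cdot,f)$, $w\in\partial v$, are restrictions of a single class in $H^1(M_v;\R)$. This is a linear condition over $\Q$, so we may assume that the $g_w$ and the $\tau_v$ are rational. Put
\[
\ell_w(x)=g_w(x-\tau_vx,\,x-\tau_vx),\qquad x\in C_w .
\]

Apply Lemma \ref{cusp} to all the $N_v$ with a common $m$, obtaining covers $N'_v$ and positive definite forms $q_v$ on $H_1(N_v';\Q)$. Let $M'_v$ be the product of $N'_v$ and the cover of the fiber given by $mF_v$. Its boundary tori correspond to the subgroups $mL_w$. So copies of the $M_v'$ can be assembled into a finite cover $M'$ of $M$, as in Proposition \ref{surv}.

Let $h_v$ be the natural map from $\pi_1M_v'$ to
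\[
H_1(M'_v;\Q)=H_1(N'_v;\Q)\oplus(F_v\otimes\Q),
\]
and let $\Delta_v$ be the sum of $mF_v$ and the lattice from Lemma \ref{cusp}. Equip it with the form $q_v(x_N)+g_v(\tau_vx,\tau_vx)$, where $x_N$ is the first component of $x$. This form is positive definite, and by \eqref{tau} it restricts to $g_w$ on each boundary torus. Each boundary subgroup $mL_w$ is primitive in $\Delta_v$. By Lemma \ref{glue}, the fibers inject into the rational homology of a finite cover of $M'$. By Lemma \ref{fib}, this cover fibers over $T^k$.
\end{proof}

\end{document}
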